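\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\b}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The persistence exponent of Liouville fBm]{Convexity of the persistence exponent of Liouville fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W^\b$ be a Liouville fractional Brownian motion with Hurst parameter $\b>0$, and define its persistence exponent $\theta(\b)$ by
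$$\P(W^\b\le 1\on[0,T])=T^{-\theta(\b)+o(1)},\qquad T\to\infty.$$
We prove that $\theta$ is strictly convex and strictly decreasing, which confirms a conjecture of Aurzada and Simon. We also prove that $\theta(\b)\sim(\pi\b)^{-2}$ as $\b\downarrow0$.

Convexity follows from a general principle. For stationary Gaussian moving averages with non-negative, exponentially decaying kernels, the persistence exponent is an increasing convex functional of the logarithm of the spectral density, normalised at the origin.

Two further consequences are that the exponent $1-\b$ of classical fractional Brownian motion is the tangent to $\theta$ at $\b=\frac12$, and that the exponent of integrated fractional Brownian motion exceeds $\frac14$ for $\b$ slightly below $\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The probability that a random process stays below a fixed level for a long time appears in the study of coarsening and fluctuating interfaces (see \cite{BMS}), of real zeros of random polynomials \cite{DPSZ}, and of the inviscid Burgers equation with random initial data \cite{MK}. For self-similar processes it typically decays like a power of time, and this power is called the persistence exponent. A basic non-Markovian example is Liouville fractional Brownian motion (Liouville fBm), also known as the Riemann--Liouville process,
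\begin{equation}\label{eq:W}
W^\b(t)=\frac1{\Gamma(\b+\frac12)}\int_0^t(t-s)^{\b-\frac12}\,dW(s),\qquad \b>0,
\end{equation}
where $W$ is a Brownian motion. For $\b=n+\frac12$ this is $n$ times integrated Brownian motion. The exponent $\theta(\b)$ is defined by
\begin{equation}\label{eq:theta}
\P(W^\b\le1\on[0,T])=T^{-\theta(\b)+o(1)},\qquad T\to\infty.
\end{equation}
The only known values are $\theta(\frac12)=\frac12$ and $\theta(\frac32)=\frac14$ \cite{Gol,Sin}. Aurzada and Dereich \cite{AD} proved that $\theta$ is non-increasing, and that it also governs fractional integrals of centred L\'evy processes with exponential moments. Aurzada and Kilian \cite{AK} proved that $\theta$ is continuous and that it blows up at $0$, at most like $\b^{-2}$; the exact order remained open. At infinity $\theta$ tends to the exponent $\frac3{16}$ associated with random polynomials \cite{AK,FTZ,PS}. In their survey \cite[Section 3]{AS}, where the parameter is the order of integration $\b-\frac12$, Aurzada and Simon conjectured that $\theta$ is convex and decreasing.

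Our aim is to prove this conjecture, in strict form and for all $\b>0$ (Theorem \ref{thm:convex}), and to show that
$$\lim_{\b\downarrow0}\b^2\theta(\b)=\frac1{\pi^2}$$
(Theorem \ref{thm:zero}). A related viewpoint is that of Brze\'zniak, van Neerven and Salopek \cite{BNS}. They describe Liouville fBm through the norms given by Liouville fractional integration. All Hurst parameters then belong to one scale of Hilbert spaces, and classical fBm is reached by comparing norms. In logarithmic time these norms become weighted $L^2$-norms in frequency, and the weights turn out to be log-convex in $\b$. What is needed is a way to pass from inequalities between weights to inequalities between exponents. Theorem \ref{thm:main} provides it: for spectral densities with value $1$ at the origin, the persistence exponents $\Theta$ of the associated stationary processes satisfy
\begin{equation}\label{eq:principle}
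\phi\le\phi_0^{1-s}\phi_1^s\quad\Longrightarrow\quad
\Theta(\phi)\le(1-s)\Theta(\phi_0)+s\Theta(\phi_1).
\end{equation}

The same tool compares Liouville fBm with classical fBm, whose exponent is $1-\b$ by Molchan's theorem \cite{Mol99}. We find that $\theta(\b)>1-\b$ for $\b\ne\frac12$ and that $\theta'(\frac12)=-1$. As an example we treat integrated fBm near $\b=\frac12$.

\medskip
Several earlier works are close to ours. The case $\phi_0=\phi_1$ of \eqref{eq:principle} is a monotonicity statement, and monotonicity of this kind was proved by Feldheim, Feldheim and Mukherjee \cite{FFM}. To our knowledge the convexity is new. Our proof adapts the argument of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} for the (B)-conjecture. Their theorem concerns centrally symmetric convex sets and fails for general ones \cite{NT}, and the cone of negative functions is not symmetric. We show that translation invariance, together with the normalisation at frequency zero, is an adequate substitute. Group invariance has been used in variance inequalities before; see \cite{BC}.

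For integrated fBm, Molchan and Khokhlov \cite{MK} conjectured the exponent $\b(1-\b)$. In a recent preprint Molchan \cite{Mol25} shows that the exponents of fractional integrals of fBm decrease with the order of integration, and concludes that this formula cannot hold for all $\b$. We claim no priority for that conclusion. Section \ref{sec:example} determines the sign and the order of the error near $\b=\frac12$.

Finally, the proof of Theorem \ref{thm:zero} borrows the mechanism of entropic repulsion from \cite{BDG}, and the comparison with trees of decreasing variances from the theory of generalised random energy models \cite{BK}.

\section{Fractional integration in logarithmic time}\label{sec:frac}

The Liouville fractional integral of order $\alpha>0$ is
$$(I^\alpha g)(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}g(s)\,ds.$$
Thus \eqref{eq:W} is $I^{\b+\frac12}$ applied to white noise, and $I^\alpha W^\b=W^{\alpha+\b}$. We write $\wh k(\la)=\int_\R e^{-i\la u}k(u)\,du$. The notation $x\eqsim y$ means that $x/y$ is bounded above and below by positive constants. Put
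$$Z^\b(t):=\Gamma(\b+\tfrac12)e^{-\b t}W^\b(e^t),\qquad t\in\R .$$

\begin{lemma}\label{lem:kernel}
There is a two-sided Brownian motion $B$ such that
$$Z^\b(t)=\int_\R k_\b(t-u)\,dB(u),\qquad k_\b(u):=e^{-u/2}(1-e^{-u})^{\b-\frac12}1_{\{u>0\}}.$$
Moreover,
\begin{equation}\label{eq:khat}
\wh k_\b(\la)=\frac{\Gamma(\frac12+i\la)\Gamma(\b+\frac12)}{\Gamma(\b+1+i\la)}
\end{equation}
and
\begin{equation}\label{eq:f}
f_\b(\la):=\frac{|\wh k_\b(\la)|^2}{|\wh k_\b(0)|^2}
=\prod_{n\ge0}\frac{1+\la^2/(n+\b+1)^2}{1+\la^2/(n+\frac12)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $s=e^u$ in \eqref{eq:W} and put $dB(u)=e^{-u/2}\,dW(e^u)$. The substitution $x=e^{-u}$ turns $\wh k_\b$ into a Beta integral, which gives \eqref{eq:khat}. For \eqref{eq:f}, use $|\Gamma(y)/\Gamma(y+i\la)|^2=\prod_{n\ge0}(1+\la^2/(n+y)^2)$ for $y>0$.
\end{proof}

For test functions $g$ we therefore have
$$\E\Big|\int_\R g(t)Z^\b(t)\,dt\Big|^2=\frac{|\wh k_\b(0)|^2}{2\pi}\int_\R|\wh g(\la)|^2f_\b(\la)\,d\la .$$
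This is a diagonal form of the It\^o isometry of \cite{BNS}. The next lemma describes how the weight depends on $\b$ and how it reacts to dilations. Throughout the paper,
$$w(\la):=\frac{\la^2}{1+\la^2}.$$

\begin{lemma}\label{lem:weights}
For every $b>0$ there are constants $c,C>0$ such that for all $0<\b\le b$, $\la\in\R$ and $0\le\e\le1$:
\begin{enumerate}
\item $\partial_\b\log f_\b(\la)\le0$ and $\partial_\b^2\log f_\b(\la)\ge c\,w(\la)$;
\item $c\,\e\,w(\la)\le\log f_\b(\la)-\log f_\b((1+\e)\la)\le C\e\,w(\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y\ge1$ the function $y\mapsto\log(1+\la^2/y^2)$ is non-increasing, and its second derivative is
$$\frac{2\la^2(3y^2+\la^2)}{y^2(y^2+\la^2)^2}\ge\frac{2w(\la)}{y^4}.$$
Sum over $y=n+\b+1$.

(2) We may assume $\la\neq0$. With the decreasing function $\psi(y)=2\la^2/(y^2+\la^2)$,
$$v(\la):=-\la\,\partial_\la\log f_\b(\la)=\sum_{n\ge0}\big(\psi(n+\tfrac12)-\psi(n+\b+1)\big).$$
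If $m\ge b+\frac12$ is an integer, telescoping gives $v(\la)\le m\psi(\frac12)\le8m\,w(\la)$. In the other direction, the partial fraction expansions of $\tanh$ and $\coth$ give
$$v(\la)\ge\sum_{n\ge0}\big(\psi(n+\tfrac12)-\psi(n+1)\big)=1-\frac{2\pi\la}{\sinh2\pi\la}\eqsim w(\la).$$
The difference in (2) equals $\int_1^{1+\e}v(s\la)\,ds/s$, and $w(\la)\le w(s\la)\le4w(\la)$ for $1\le s\le2$.
\end{proof}

\section{Persistence of moving averages}\label{sec:general}

\subsection{Gaussian preliminaries}

Let $X(t)=\int K(t,u)\cdot dB(u)$ be a Gaussian process with continuous paths, indexed by a compact set, where $B$ is a Brownian motion in $\R^m$. For $g\in L^2$ we call $h(t)=\int K(t,u)\cdot g(u)\,du$ the \emph{shift produced by $g$}. For an event $A$ put $N(A):=(-\log\P(A))^{1/2}$. We use the following standard facts (see \cite{LT,Lif}).

\begin{itemize}
\item[(G1)] (Slepian) If the covariance of $X$ is non-negative, then events of the form $\{X<c\on J\}$ or $\{X\le c\on J\}$, with $J$ compact, are positively correlated.
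\item[(G2)] If $h$ is produced by $g$, then for all Borel sets $A$,
$$N(X+h\in A)\le N(X\in A)+\|g\|_2/\sqrt2,$$
and the same holds with $X$ and $X+h$ interchanged. This is the Cameron--Martin formula followed by H\"older's inequality with the optimal exponent.
\item[(G3)] (Concentration) Let $F$ be a continuous functional such that $|F(x+h)-F(x)|\le\Lambda\|g\|_2$ whenever $h$ is produced by $g$. Then $\P(\pm(F(X)-\E F(X))\ge r)\le e^{-r^2/2\Lambda^2}$ for $r>0$.
\end{itemize}
We shall also use Dudley's entropy bound and the Sudakov--Fernique inequality.

\begin{definition}
A non-zero measurable function $k:\R\to[0,\infty)^m$ is an \emph{admissible kernel} if there are $a,\gamma,C>0$ such that
\begin{equation}\label{eq:adm}
\|e^{a|\cdot|}k\|_2\le C,\qquad \|e^{a|\cdot|}(k(\cdot+h)-k)\|_2\le Ch^\gamma\quad(0<h\le1).
\end{equation}
Its \emph{normalised spectral density} is $\phi:=|\wh k|^2/|\wh k(0)|^2$. Its \emph{moving average} is the continuous version of $Z(t)=\int_\R k(t-u)\cdot dB(u)$.
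\end{definition}

The process $Z$ is stationary and has non-negative covariance. Up to a constant factor, its law is determined by $\phi$. The kernels $k_\b$ are admissible, because $k_\b(u)$ and $uk_\b'(u)$ are $O(u^{\b-\frac12})$ at $0$ and decay exponentially at infinity.

\begin{lemma}\label{lem:exists}
For an admissible kernel the limit
$$\Theta(\phi):=-\lim_{T\to\infty}\frac1T\log\P(Z<0\on[0,T])$$
exists and lies in $(0,\infty)$. For $c>0$ the function $\phi(c\,\cdot)$ also comes from an admissible kernel, and
\begin{equation}\label{eq:scale}
\Theta(\phi(c\,\cdot))=\Theta(\phi)/c.
\end{equation}
\end{lemma}

\begin{proof}
The function $T\mapsto-\log\P(Z<0\on[0,T])$ is non-decreasing, finite for small $T$ by continuity, and subadditive by (G1). Hence the limit exists and is finite.

The functional $F(Z)=\int_0^T\max\{Z(t),0\}\,dt$ has mean $T\|k\|_2/\sqrt{2\pi}$ and vanishes if $Z<0$ on $[0,T]$. Since $|\wh k|\le|\wh k(0)|$, it satisfies (G3) with $\Lambda=\sqrt T\,|\wh k(0)|$. This gives $\Theta(\phi)>0$.

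Finally, $\phi(c\,\cdot)$ belongs to the kernel $k(\cdot/c)$, whose moving average has the law of a multiple of $Z(\cdot/c)$.
\end{proof}

\subsection{Periodisation}

Let $k$ be admissible. For $T>0$ define
$$k_T:=\sum_{n\in\mathbb Z}k(\cdot+nT),\qquad Z_T(t):=\int_0^Tk_T(t-u)\cdot dB(u).$$
The process $Z_T$ is stationary and $T$-periodic, its covariance is non-negative, and by \eqref{eq:adm} it has a continuous version. Put
$$p_T(\phi):=\P(Z_T<0\on[0,T]).$$

\begin{lemma}\label{lem:periodic}
We have $-\lim_{T\to\infty}T^{-1}\log p_T(\phi)=\Theta(\phi)$.
\end{lemma}

\begin{proof}
Let $T$ be large, $R=\sqrt T$ and $J_0=[R,T-R]$. For $t\in J_0$ consider
$$Y(t):=Z_T(t)-Z(t)=\sum_{n\ne0}\int_0^Tk(t-u+nT)\cdot dB(u)-\int_{\R\setminus[0,T]}k(t-u)\cdot dB(u).$$
The argument of $k$ has modulus at least $R+(|n|-1)T$ in the $n$th term, and at least $R$ in the last one. By \eqref{eq:adm}, for $t,t'\in J_0$ with $|t-t'|\le1$,
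$$\|Y(t)\|_{L^2(\Omega)}\le Ce^{-aR},\qquad\|Y(t)-Y(t')\|_{L^2(\Omega)}\le Ce^{-aR}|t-t'|^\gamma .$$
Dudley's bound and (G3), applied on intervals of length one, give
$$\P\Big(\sup_{J_0}|Y|>1/T\Big)\le CT\exp(-c\,e^{2aR}/T^2).$$
This decays faster than any exponential in $T$.

Let $J\subseteq J_0$ be a compact interval. By Lemma \ref{lem:exists} we have $\P(Z<0\on J)\ge e^{-CT}$. Therefore, for large $T$ and uniformly in $J$,
$$\tfrac12\P(Z_T<-1/T\on J)\le\P(Z<0\on J)\le2\,\P(Z_T<1/T\on J).$$
The constant $1/T$ is the shift of $Z_T$ produced by $g=T^{-1}|\wh k(0)|^{-2}\,\wh k(0)1_{[0,T]}$, and $\|g\|_2\to0$. Hence (G2) yields
\begin{equation}\label{eq:close}
N(Z_T<0\on J)=N(Z<0\on J)+O(1).
\end{equation}
By periodicity, (G1) and stationarity,
$$\P(Z_T<0\on J_0)\,\P(Z_T<0\on[R,3R])\le p_T(\phi)\le\P(Z_T<0\on J_0).$$
By \eqref{eq:close}, the probability involving $J_0$ is $e^{-\Theta(\phi)T+o(T)}$, and the one involving $[R,3R]$ is at least $e^{-CR}=e^{-o(T)}$.
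\end{proof}

\subsection{Random trigonometric polynomials}

We need two variance inequalities. The first is due to Brascamp and Lieb \cite{BL}, and the second is \cite[Lemma 2]{CFM}. Neither requires any symmetry.

\begin{lemma}\label{lem:var}
Let $\mu$ be the standard Gaussian measure on $\R^d$ conditioned on a non-empty open convex set, and let $F$ be a polynomial. Then:
\begin{enumerate}
\item $\Var_\mu F\le\int|\nabla F|^2\,d\mu$;
\item if $\int\nabla F\,d\mu=0$, then $\Var_\mu F\le\frac12\int|\nabla F|^2\,d\mu$.
\end{enumerate}
\end{lemma}

Let $(\xi_j)_{j\in\mathbb Z}$ be independent standard Gaussian variables. For $n\ge1$ and $a\in\R^n$ define
$$P_n(a):=\P\Big(\xi_0+\sum_{j=1}^ne^{a_j/2}(\xi_j\cos jt+\xi_{-j}\sin jt)<0\ \text{ for all }t\in\R\Big).$$
Note that the coefficient of $\xi_0$ is kept fixed.

\begin{proposition}\label{prop:trig}
The function $\log P_n$ is concave on $\R^n$ and non-increasing in each variable.
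\end{proposition}

\begin{proof}
Fix $a,b\in\R^n$ and let
$$K:=\Big\{y=(y_j)_{|j|\le n}:\ y_0+\sum_{j=1}^ne^{a_j/2}(y_j\cos jt+y_{-j}\sin jt)<0\text{ for all }t\Big\}.$$
This set is non-empty, open and convex. Let $\mu$ be the standard Gaussian measure on $\R^{2n+1}$ conditioned on $K$.

Fix $1\le j\le n$. The translation $t\mapsto t+\pi/j$ fixes $y_0$ and rotates each coefficient pair $(y_l,y_{-l})$. It thus defines an orthogonal map that preserves $K$, and hence $\mu$. This map sends $(y_j,y_{-j})$ to its negative. Consequently
\begin{equation}\label{eq:centred}
\int y_j\,d\mu=0\qquad\text{for all }j\ne0 .
\end{equation}

Let $D$ be the diagonal matrix with $D_{00}=0$ and $D_{jj}=b_{|j|}$ for $j\ne0$. A change of variables gives
$$P_n(a+sb)=(2\pi)^{-n-\frac12}e^{-\frac s2\tr D}\int_K\exp\big(-\tfrac12\langle e^{-sD}y,y\rangle\big)\,dy.$$
Put $F(y)=\langle Dy,y\rangle$. Differentiating at $s=0$ we find
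\begin{align}
\frac{d}{ds}\Big|_{s=0}\log P_n(a+sb)&=\frac12\sum_{j\ne0}b_{|j|}\Big(\int y_j^2\,d\mu-1\Big),\label{eq:first}\\
\frac{d^2}{ds^2}\Big|_{s=0}\log P_n(a+sb)&=\frac14\Var_\mu F-\frac12\int|Dy|^2\,d\mu.\label{eq:second}
\end{align}
By \eqref{eq:centred} and Lemma \ref{lem:var}(1), $\int y_j^2\,d\mu\le1$ for $j\ne0$. So \eqref{eq:first} is non-positive when all $b_j\ge0$.

The gradient $\nabla F=2Dy$ does not involve $y_0$, so it has mean zero by \eqref{eq:centred}. Lemma \ref{lem:var}(2) gives $\Var_\mu F\le2\int|Dy|^2\,d\mu$. So \eqref{eq:second} is non-positive for every $b$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $\phi,\phi_0,\phi_1$ be the normalised spectral densities of admissible kernels, and let $0<s<1$. If $\phi\le\phi_0^{1-s}\phi_1^s$ on $\R$, then
$$\Theta(\phi)\le(1-s)\Theta(\phi_0)+s\Theta(\phi_1).$$
In particular, $\phi\le\phi_0$ implies $\Theta(\phi)\le\Theta(\phi_0)$.
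\end{theorem}

\begin{proof}
Fix $T>0$. By Parseval's identity the covariance of $Z_T$ at lag $t$ is $T^{-1}\sum_{j\in\mathbb Z}|\wh k(2\pi j/T)|^2e^{2\pi ijt/T}$. Up to a positive factor, $t\mapsto Z_T(Tt/2\pi)$ therefore has the law of
$$\xi_0+\sum_{j\ge1}\sqrt{2\phi(2\pi j/T)}\,(\xi_j\cos jt+\xi_{-j}\sin jt).$$
Since $Z_T$ has continuous paths, the series converges uniformly almost surely, by the It\^o--Nisio theorem. Its maximum has no atom, because $\xi_0$ is independent of the other terms. Hence
$$p_T(\phi)=\lim_{n\to\infty}P_n(a),\qquad a_j:=\log\big(2\phi(2\pi j/T)\big).$$
Here $P_n$ is extended by continuity to allow $a_j=-\infty$.

Define $a^0$ and $a^1$ in the same way from $\phi_0$ and $\phi_1$. By assumption, $a\le(1-s)a^0+sa^1$ coordinatewise. Proposition \ref{prop:trig} gives $P_n(a)\ge P_n(a^0)^{1-s}P_n(a^1)^s$. Letting $n\to\infty$ we obtain
$$p_T(\phi)\ge p_T(\phi_0)^{1-s}p_T(\phi_1)^s,$$
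and Lemma \ref{lem:periodic} completes the proof.
\end{proof}

\subsection{Self-similar processes}

The following lemma translates back to ordinary time. Its argument is well known (cf.\ \cite{AD,AK}).

\begin{lemma}\label{lem:lamperti}
Let $X=W^\b+U$, where $U$ is a continuous centred Gaussian process on $[0,\infty)$, independent of $W$ and possibly zero. Suppose that $t\mapsto e^{-\b t}X(e^t)$ is the moving average of an admissible kernel with normalised spectral density $\phi$. Then
$$\P(X\le1\on[0,T])=T^{-\Theta(\phi)+o(1)}.$$
\end{lemma}

\begin{proof}
By definition, $\P(X<0\on[1,T])=T^{-\Theta(\phi)+o(1)}$. The lower bound follows from (G1), since $\P(X\le1\on[0,1])>0$.

For the upper bound take $g(s)=A(1+s)^{-\b-\frac12}$, which lies in $L^2(0,\infty)$. Shifting $dW$ by $g$ shifts $X$ by $h=I^{\b+\frac12}g$, and
$$h(t)\ge\frac{A}{\Gamma(\b+\frac32)}\Big(\frac t{1+t}\Big)^{\b+\frac12}.$$
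For $A$ large, $h\ge2$ on $[1,\infty)$. Then $X\le1$ on $[0,T]$ implies $X-h<0$ on $[1,T]$, and (G2) applies.
\end{proof}

In particular \eqref{eq:theta} holds for all $\b>0$, with
\begin{equation}\label{eq:ident}
\theta(\b)=\Theta(f_\b)\in(0,\infty).
\end{equation}
By Lemma \ref{lem:weights}(1) and Theorem \ref{thm:main}, $\theta$ is non-increasing.

\section{Comparison with classical fBm}\label{sec:fbm}

Let $0<\b<1$. By the representation of Mandelbrot and Van Ness \cite{MVN}, classical fBm is a constant multiple of
$$\wt W^\b(t):=W^\b(t)+\frac1{\Gamma(\b+\frac12)}\int_0^\infty\big((t+s)^{\b-\frac12}-s^{\b-\frac12}\big)\,dW'(s),$$
where $W'$ is a Brownian motion independent of $W$. For $\b<\frac12$, the transfer of results between $W^\b$ and $\wt W^\b$ in \cite{BNS} rests on an equivalence of the two norms. Theorem \ref{thm:main} is sensitive to constants, so we compute the exact ratio of the weights. We treat $I^n\wt W^\b$ for $n=0$ and $n=1$ together, with $I^0$ the identity.

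\begin{proposition}\label{prop:ratio}
For $n\in\{0,1\}$, the process $t\mapsto e^{-(\b+n)t}(I^n\wt W^\b)(e^t)$ is the moving average of an admissible kernel. Its normalised spectral density is $f_{\b+n}/q_\b$, where
$$q_\b(\la):=1+\cot^2(\pi\b)\tanh^2(\pi\la).$$
\end{proposition}

\begin{proof}
We may assume $\b\ne\frac12$. Let $n=0$. The integrand in the definition of $\wt W^\b$ has constant sign. After changing the sign of $W'$ if necessary, the substitution $s=e^u$ produces the kernel $(k_\b,l_\b)/\Gamma(\b+\frac12)$, with
$$l_\b(u):=e^{-\b u}\,\big|(1+e^u)^{\b-\frac12}-1\big|.$$
The function $l_\b$ and its derivative decay exponentially at $\pm\infty$, so the kernel is admissible.

Integration by parts and the Beta integral give
$$\int_0^\infty x^{z-1}\big((1+x)^{-p}-1\big)\,dx=\frac{\Gamma(z)\Gamma(p-z)}{\Gamma(p)},\qquad-1<\operatorname{Re}z<\min\{0,p\}.$$
Take $p=\frac12-\b$ and $z=-\b-i\la$. By \eqref{eq:khat} and the reflection formula,
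$$\frac{|\wh l_\b(\la)|^2}{|\wh k_\b(\la)|^2}
=\Big|\frac{\Gamma(-\b-i\la)\Gamma(1+\b+i\la)}{\Gamma(\frac12-\b)\Gamma(\frac12+\b)}\Big|^2
=\frac{\cos^2\pi\b}{\sin^2\pi\b+\sinh^2\pi\la}.$$
Adding $1$ gives $1/(q_\b(\la)\sin^2\pi\b)$. This proves the case $n=0$.

For $n=1$ the kernel is convolved with $e^{-(\b+1)u}1_{\{u>0\}}$. This preserves admissibility, by Young's inequality. It multiplies the normalised spectral density by $(1+\la^2/(\b+1)^2)^{-1}$, which equals $f_{\b+1}/f_\b$ by \eqref{eq:f}.
\end{proof}

By Lemma \ref{lem:lamperti}, the persistence exponent of $I^n\wt W^\b$ is
$$\wt\theta_n(\b):=\Theta(f_{\b+n}/q_\b).$$

\begin{theorem}\label{thm:fbm}
Let $n\in\{0,1\}$ and $\b\in(0,1)\setminus\{\frac12\}$. Then $\wt\theta_n(\b)<\theta(\b+n)$. For $\b$ near $\frac12$,
$$\theta(\b+n)-\wt\theta_n(\b)\eqsim(\b-\tfrac12)^2 .$$
\end{theorem}

\begin{proof}
Uniformly in $\la\ne0$ and in $\b\neq\frac12$ from a compact subset of $(0,1)$, we have $\log q_\b(\la)\eqsim(\b-\frac12)^2w(\la)$. By Lemma \ref{lem:weights}(2) there are $\e_1,\e_2\eqsim(\b-\frac12)^2$ such that
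$$f_{\b+n}((1+\e_2)\la)\le\frac{f_{\b+n}(\la)}{q_\b(\la)}\le f_{\b+n}((1+\e_1)\la),\qquad\la\in\R.$$
The second inequality is available for every $\b\ne\frac12$. The first is available for $\b$ so close to $\frac12$ that $\e_2\le1$. In the respective ranges, Theorem \ref{thm:main} and \eqref{eq:scale} give
$$\frac{\theta(\b+n)}{1+\e_2}\le\wt\theta_n(\b)\le\frac{\theta(\b+n)}{1+\e_1}.$$
It remains to note that $\theta$ is monotone with values in $(0,\infty)$.
\end{proof}

Molchan \cite{Mol99} proved that $\wt\theta_0(\b)=1-\b$. This gives the following consequence.

\begin{corollary}
We have $\theta(\b)>1-\b$ for all $\b\ne\frac12$, and $\theta(\b)-(1-\b)\eqsim(\b-\frac12)^2$ near $\frac12$. In particular, $\theta$ is differentiable at $\frac12$ and $\theta'(\frac12)=-1$.
\end{corollary}

\section{The persistence exponent of Liouville fBm}\label{sec:main}

\subsection{Convexity}

\begin{theorem}\label{thm:convex}
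The function $\theta$ is strictly convex and strictly decreasing on $(0,\infty)$.
\end{theorem}

\begin{proof}
Let $0<\b_0<\b_1$, $0<s<1$ and $\b=(1-s)\b_0+s\b_1$. By Lemma \ref{lem:weights}(1) there is $\delta>0$ such that
$$\log f_\b(\la)+\delta w(\la)\le(1-s)\log f_{\b_0}(\la)+s\log f_{\b_1}(\la),\qquad\la\in\R.$$
Lemma \ref{lem:weights}(2), applied at the point $\la/(1+\e)$, shows that
$$\log f_\b\Big(\frac\la{1+\e}\Big)\le\log f_\b(\la)+C\e\,w(\la).$$
With $\e=\min\{1,\delta/C\}$ we obtain $f_\b(\cdot/(1+\e))\le f_{\b_0}^{1-s}f_{\b_1}^s$. Theorem \ref{thm:main}, \eqref{eq:scale} and \eqref{eq:ident} now give
$$(1+\e)\,\theta(\b)\le(1-s)\theta(\b_0)+s\theta(\b_1).$$
Since $\theta(\b)>0$, this is strict convexity. A strictly convex non-increasing function is strictly decreasing.
\end{proof}

\begin{remark}
The exponents $\frac12,\frac14,\theta(\frac52),\theta(\frac72),\dots$ of the iterated integrals of Brownian motion thus form a strictly convex and strictly decreasing sequence. By \cite{AD}, the theorem also applies to the exponents of fractional integrals of centred L\'evy processes with exponential moments, which is the setting of \cite{AS}.
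\end{remark}

\subsection{Small Hurst parameters}

In this subsection $0<\b\le\frac12$, and we write $k=k_\b$ and $Z=Z^\b$. The kernel $k$ is decreasing on $(0,\infty)$ and satisfies $k(u)\le\sqrt2\,u^{\b-\frac12}$ for $0<u\le1$. Moreover,
\begin{equation}\label{eq:norms}
\int_0^hk^2\,du=\frac{(1-e^{-h})^{2\b}}{2\b},\qquad\|k\|_2^2=\frac1{2\b},\qquad\lim_{\b\downarrow0}\|k\|_1=\pi,
\end{equation}
where the limit follows from \eqref{eq:khat}. Put $M(\delta):=\E\max_{[0,\delta]}Z$.

\begin{lemma}\label{lem:max}
As $\b\downarrow0$, both $\b M(1)$ and $\b M(\b^2)$ tend to $\sqrt2$.
\end{lemma}

\begin{proof}
It suffices to bound $M(1)$ from above and $M(\b^2)$ from below.

\emph{Upper bound.} We have $k=\int_0^\infty\b e^{-\b s}k^{(s)}\,ds$, where
$$k^{(s)}(u):=e^{-u/2}(1-e^{-u})^{-1/2}\,1_{\{1-e^{-u}>e^{-s}\}}.$$
Let $Z^{(s)}$ be the moving average of $k^{(s)}$. Its variance is $s$. The kernel $k^{(s)}$ takes values in $[0,e^{s/2}]$ and has total variation at most $2e^{s/2}$. Hence
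$$\E|Z^{(s)}(t+h)-Z^{(s)}(t)|^2\le2e^sh,\qquad h>0.$$

Cover $[0,1]$ by at most $2e^s$ intervals of length $e^{-s}$. The maximum of $Z^{(s)}$ over their left endpoints has mean at most $(2s\log(2e^s))^{1/2}$. On each interval, the maximal increment from the left endpoint has mean at most $C$, by Dudley's bound, and satisfies (G3) with $\Lambda^2=2$. The largest of these increments therefore has mean at most $C+2(\log(2e^s))^{1/2}$. Altogether,
$$\E\max_{[0,1]}Z^{(s)}\le\sqrt2\,s+C(1+\sqrt s).$$
The representation of $k$ gives $Z(t)=\int_0^\infty\b e^{-\b s}Z^{(s)}(t)\,ds$ in $L^2(\Omega)$. Taking maxima, first over finite sets of times, we obtain
$$M(1)\le\sqrt2/\b+C(1+\b^{-1/2}).$$

\emph{Lower bound.} Let $0<h\le1$. For $0<u<h$ we have $k(u)-k(u+h)\ge k(u)-k(h)\ge0$. Therefore
\begin{align*}
\E|Z(h)-Z(0)|^2&=\int_0^hk^2\,du+\int_0^\infty(k(u)-k(u+h))^2\,du\\
&\ge2\int_0^hk^2\,du-2k(h)\int_0^hk\,du\ \ge\ \frac\kappa\b\,h^{2\b},
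\end{align*}
where $\kappa:=4^{-\b}-8\b$ tends to $1$ as $\b\downarrow0$. We take $\b$ so small that $\kappa>0$.

Fix integers $n\ge2$ and $L\ge1$, and let $\rho=1/(2n)$. For $i\in\{0,\dots,n-1\}^L$ put
$$t_i:=\b^2\sum_{l=1}^L2i_l\rho^l\in[0,\b^2].$$
If $i$ and $i'$ first differ in position $l$, then $|t_i-t_{i'}|\ge\b^2\rho^l$. With independent standard Gaussian variables $\xi_{i_1\dots i_l}$, define
$$Y_i:=\sum_{l=1}^L\sigma_l\,\xi_{i_1\dots i_l},\qquad\sigma_l^2:=\frac\kappa{2\b}(\b^2\rho^l)^{2\b}(1-\rho^{2\b}).$$
For $i,i'$ as above,
$$\E|Y_i-Y_{i'}|^2=2\sum_{j=l}^L\sigma_j^2\le\frac\kappa\b(\b^2\rho^l)^{2\b}\le\E|Z(t_i)-Z(t_{i'})|^2.$$
By the Sudakov--Fernique inequality, $M(\b^2)\ge\E\max_iY_i$.

Let $e_n$ be the expected maximum of $n$ independent standard Gaussian variables. Choosing $i_1,i_2,\dots$ successively so as to maximise the next summand shows that $\E\max_iY_i\ge e_n\sum_{l\le L}\sigma_l$. Letting $L\to\infty$ gives
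$$M(\b^2)\ge e_n\Big(\frac{\kappa(1-\rho^{2\b})}{2\b}\Big)^{1/2}\frac{\b^{2\b}\rho^\b}{1-\rho^\b}.$$
Hence $\liminf_{\b\downarrow0}\b M(\b^2)\ge e_n/\sqrt{\log2n}$. The right-hand side tends to $\sqrt2$ as $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:zero}
We have $\lim_{\b\downarrow0}\b^2\theta(\b)=\pi^{-2}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Put $m=M(1)+2\|k\|_2$. By (G3), $\P(Z<m\on[0,1])\ge\frac12$. By (G1), $\P(Z<m\on[0,T])\ge2^{-T}$ for integers $T\geq1$.

For $R>0$, the function $g=m\,(\int_0^Rk\,du)^{-1}1_{[-R,T]}$ produces a shift $h$ with $h\ge m$ on $[0,T]$. So $Z+h<m$ on $[0,T]$ implies $Z<0$ there, and (G2) gives
$$N(Z<0\on[0,T])\le\sqrt{T\log2}+\frac{m\sqrt{T+R}}{\sqrt2\int_0^Rk\,du}.$$
Divide by $\sqrt T$, then let $T\to\infty$ and $R\to\infty$. This yields
$$\sqrt{\theta(\b)}\le\sqrt{\log2}+\frac m{\sqrt2\,\|k\|_1}.$$
By \eqref{eq:norms} and Lemma \ref{lem:max}, the right-hand side is $(1+o(1))/(\pi\b)$.

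\emph{Lower bound.} Let $\delta=\b^2$ and
$$F(Z):=\int_0^T\max_{[t,t+\delta]}Z\ dt.$$
Then $\E F(Z)=TM(\delta)$, and $F(Z)<0$ whenever $Z<0$ on $[0,T+\delta]$.

Let $g\in L^2(\R)$ and $s\in[t,t+\delta]$. Split the convolution integral at $t$ and use that $k$ is decreasing, to get
$$|(k*g)(s)|\le(k*|g|)(t)+\|k\|_2\|g\|_{L^2(t,t+\delta)}.$$
As a function of $t$, the right-hand side has $L^2(\R)$-norm at most $(\|k\|_1+\sqrt\delta\,\|k\|_2)\|g\|_2$. So $F$ satisfies (G3) with $\Lambda=\sqrt T(\|k\|_1+\sqrt{\b/2})$. It follows that
$$\theta(\b)\ge\frac{M(\b^2)^2}{2(\|k\|_1+\sqrt{\b/2})^2}=\frac{1+o(1)}{\pi^2\b^2}.\qedhere$$
\end{proof}

\section{An example}\label{sec:example}

Consider integrated fBm, $t\mapsto\int_0^t\wt W^\b(s)\,ds$, whose persistence exponent is $\wt\theta_1(\b)$. It is the initial potential for the Burgers equation with fractional Brownian initial velocity, and in this context the value $\b(1-\b)$ was proposed in \cite{MK}. That function has its maximum $\frac14$ at $\b=\frac12$, where it agrees with the true value $\wt\theta_1(\frac12)=\theta(\frac32)=\frac14$. The true exponent passes through this point with non-zero one-sided slopes.

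\begin{theorem}
For all sufficiently small $h\ne0$,
$$\frac{\frac14-\wt\theta_1(\frac12+h)}{h}\eqsim1 .$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:convex}, both one-sided derivatives of $\theta$ at $\frac32$ are finite and strictly negative. By Theorem \ref{thm:fbm}, $\wt\theta_1(\frac12+h)=\theta(\frac32+h)+O(h^2)$.
\end{proof}

For $\b=\frac12+h$ we have $\b(1-\b)=\frac14-h^2$. Hence $\wt\theta_1(\b)>\frac14>\b(1-\b)$ for all $\b$ slightly below $\frac12$, and $\wt\theta_1(\b)<\b(1-\b)$ for all $\b$ slightly above $\frac12$. In particular, the persistence exponent of integrated fBm is not maximal in the Brownian case.

\end{document}
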